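# How to prove a trivial ground-state overlap distribution for spin glasses with discrete couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equally weighted ground states of Edwards-Anderson spin glasses in $d\ge3$ dimensions are studied analytically. Each coupling is a continuous random number rounded to a random, finite number of binary digits. Such distributions are purely discrete, produce a positive ground-state entropy, and can be chosen arbitrarily close to $\pm J$. It is proved that the bonds which change between ground states form only small components. Consequently, the overlap distribution of a typical realization shrinks to a single peak in $|q|$, with variance $O(1/N)$, at a position bounded away from 0 and 1. The weight below $q_0=0.5$ vanishes at least like a power of the system size. Exactly uniform ground states are obtained from $dN+1$ calls of an arbitrarily biased solver. The two-valued distribution itself is not covered, and the peak position is not shown to be independent of the realization.

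**Keywords (PACS codes):** Spin glasses and other random models (75.10.Nr).

## I. Introduction

Spin glasses with discrete couplings have exponentially many ground states, and at $T=0$ all of them carry the same weight. Optimization algorithms usually violate this rule [1]. Hartmann [2] corrected the weights by estimating the sizes of ground-state clusters. From three-dimensional $\pm J$ systems with $L\le14$ he concluded that the overlap distribution $P(|q|)$ becomes a delta function at some $0<q_{EA}<1$. Here the corresponding statement for individual realizations is proved for a class of discrete distributions.

The systems consist of $N=L^d$ spins $\sigma_x=\pm1$ on a periodic hypercubic lattice, $d\ge3$, with

$$H=-\sum_b J_b\sigma_b,\qquad \sigma_b\equiv\sigma_x\sigma_y\ \text{ for the bond } b=\langle x,y\rangle. \tag{1}$$

Every bond independently receives two independent random numbers. The first, $Y_b$, has a symmetric density bounded by $M$. The second, $D_b$, is a finite integer with

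$$\Pr(D\ge k_0)=1,\qquad \Pr(D\ge k)\ge2^{-\gamma k}\quad(k\ge k_0). \tag{2}$$

The coupling $J_b$ is the multiple of $2^{-D_b}$ nearest to $Y_b$. For example, $D-k_0$ may be geometric and $|Y|$ uniform on $[1-\eta,1+\eta]$. Then every $|J_b|$ is a dyadic rational within $\eta+2^{-k_0}$ of 1. The distribution does not depend on $L$.

Whether $P(|q|)$ is broad, as in mean-field theory [3], or trivial, as in the droplet picture [4], is a central question for spin glasses. For degenerate ground states the evidence conflicts. Krzakala and Martin [5] argued that entropy fluctuations select a single valley, provided that the valleys are few. Palassini and Young [6] found numerical support for a trivial distribution at $T=0$, while Hed, Hartmann and Domany [7] extrapolated to a nontrivial one. Percolation of the rigid bonds was observed numerically by Romá et al. [8]. Analytical work on discrete couplings has mainly concerned the entropy [9–11]. Recent rigorous ground-state results [12,13] assume continuous couplings, for which $|q|=1$ identically. I know of no earlier proof of a trivial overlap distribution, or even of long-range order at $T=0$, for independent, symmetric and purely discrete couplings on the cubic lattice.

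The obstacle is easily described. The isolation lemma [14] shows that a given bond rarely changes between ground states if all atoms of the distribution are small. But these events are strongly dependent, and a low density of such bonds does not exclude a domain wall of zero energy across the whole system. Below it is shown that a large wall of zero energy must contain bonds with more and more digits. Such bonds almost never take part in an exact tie.

Section II gives the sampling method, and Sec. III defines the measured quantities. The theorem and its proof form Sec. IV. The last section states what remains open.

## II. Algorithms

Two bonds are called *adjacent* if their midpoints have $\ell^\infty$ distance at most 1. Distances, diameters and components of bond sets refer to the resulting graph. A ball of radius $r\ge1$ contains $O(r^d)$ bonds. The endpoints of a bond set of diameter $\rho$ fit into a cube with $2\rho+2$ sites per side. Throughout, $L$ is large.

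Let $\Gamma(\sigma,\tau)=\{b:\sigma_b\ne\tau_b\}$, and fix a ground state $\sigma$. A *move* is a set $\Gamma(\sigma,\tau)$ where $\tau$ is a ground state. Equivalently, it is the bond boundary $\partial A$ of a set of sites with $\sum_{b\in\partial A}J_b\sigma_b=0$. Hence a union of disjoint moves is a move.

A bond is *flexible* if it belongs to some move. This does not depend on $\sigma$. For a component $W$ of the flexible bonds, let $\rho_W$ be its diameter. If $\rho_W\le L/4$, let $Q_W$ be a cube of at most $(2\rho_W+2)^d$ sites containing its endpoints.

**Lemma 1.** (i) Let $\Gamma'$ be a union of components of a move, with diameter at most $L/4$. Then $\Gamma'$ is a move. It equals $\partial A$ for a unique set $A$ inside any cube of side at most $L/2+2$ containing its endpoints.

(ii) Suppose that all $\rho_W\le L/4$. Then every ground state arises in exactly one way from $\sigma$ by choosing a possibly empty move $\partial A_W\subset W$, $A_W\subset Q_W$, for each $W$, reversing these sets in turn, and choosing a global sign. All such choices give ground states.

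*Proof.* A move $\Gamma$ contains an even number of bonds of every plaquette. The four bonds of a plaquette are mutually adjacent, so the same holds for $\Gamma'$. The cube and its surrounding layer embed in $\mathbb Z^d$. There, a finite bond set with this parity property is a boundary. The complement of the cube is connected, so $A$ can be taken inside the cube.

Now $\Gamma'$ and $\Gamma\setminus\Gamma'$ are both boundaries. Their energies in $\sigma$ are nonnegative and add up to zero, so both vanish. This proves (i). For (ii), apply (i) to each $\Gamma\cap W$ and use that disjoint moves combine. ∎

Assume that a solver is available which returns some exact ground state for given couplings, with any bias. Let $2^{-D_*}$ be a common unit of all $J_b$.

1. Obtain a ground state $\sigma$.
2. For each bond $b$ separately, replace $J_b$ by $J_b-2^{-D_*-2}\sigma_b$ and call the solver. Energy differences change by less than the level spacing. Therefore $b$ is flexible exactly if the returned state has the opposite value on $b$. This is a variant of the rigid-lattice search of Ref. [8].
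3. For each component $W$, draw one of its moves uniformly. The sets $A_W$ are the minimizers of a nearest-neighbor problem on $Q_W$, in which bonds outside $W$ may not change. A transfer matrix storing minimal energies and their multiplicities samples them exactly in $2^{O(\rho_W^{d-1})}$ arithmetic operations.
4. Apply all chosen moves and a random global sign.

If some $\rho_W>L/4$, the transfer matrix is applied to the whole lattice instead. By Lemma 1 the output is exactly uniform for every realization. Only the running time depends on the size of the components.

## III. Observables

The overlap of two ground states is $q=N^{-1}\sum_x\sigma_x\tau_x$. Let $\langle\cdot\rangle$ denote the uniform average over independent ground states of one realization, and $[\cdot]_{av}$ the average over realizations. The distribution $P_J(|q|)$ is characterized by its mean $q_J=\langle|q|\rangle$ and by

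$$V=\big[\langle q^2\rangle-q_J^2\big]_{av},\qquad X_{q_0}=\big[\langle \mathbf 1(|q|<q_0)\rangle\big]_{av}. \tag{3}$$

Replica symmetry breaking would keep $V$ positive for $L\to\infty$. The total variance $\sigma^2(|q|)$ measured in Ref. [2] is $V$ plus the variance of $q_J$ over the realizations.

For a bond set $S$, let $n(S)$ be the number of different patterns $(\sigma_b)_{b\in S}$ occurring among the ground states.

## IV. Results

**Theorem.** Fix $d\ge3$, $M>0$, $0<\varepsilon<1/2$ and $0<\gamma\le1/(200d)$. Put $\alpha=1/(18\gamma)-d$, so that $\alpha>10d$. There are constants $k_*$ and $C$ such that the following holds for every distribution satisfying (2) with $k_0\ge k_*$, and all large $L$.

**(a)** For $1\le r\le L/4$, a given bond lies in a flexible component of diameter at least $r$ with probability at most $Cr^{-\alpha}$.

**(b)** With probability at least $1-CL^{-\alpha/8}$, *all* pairs of ground states have $|q|\ge1-\varepsilon$. In particular, $X_{0.5}\le X_{1-\varepsilon}\le CL^{-\alpha/8}$.

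**(c)** $V\le C/N$.

**(d)** For some $c>0$ depending on the distribution, with probability at least $1-e^{-cN}$ there are at least $2^{cN}$ ground states and $\langle q^2\rangle\le1-c$.

**(e)** With probability at least $1-C/N$, the algorithm of Sec. II needs only $N^{O(1)}\exp(O(L^{2d(d-1)/\alpha}))$ arithmetic operations besides its $dN+1$ solver calls.

The exponent $\alpha$ can be made arbitrarily large. For comparison, a transfer matrix for the whole lattice costs $\exp(O(L^{d-1}))$.

In the proof, $C$ denotes constants depending only on $d,M,\gamma,\varepsilon$. The number $k_0$ is taken large in terms of them.

### Counting low-lying states

The first estimate combines the isolation idea [14,15] with the induction behind Pajor's form of the Sauer-Shelah lemma [16].

**Lemma 2.** Let $S$ be finite, and let $F:\{\pm1\}^S\to\mathbb R\cup\{+\infty\}$ be not identically infinite. Let $K_b$, $b\in S$, be independent, with $\mathbb E\,e^{-\lambda|K_b-h|}\le p$ for all real $h$, where $\lambda>0$. Then $G(z)=F(z)-\sum_bK_bz_b$ satisfies

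$$\mathbb E\sum_z e^{-\lambda(G(z)-\min G)}\le(1+p)^{|S|}. \tag{4}$$

*Proof.* Use induction on $|S|$. The empty case is trivial. Single out one bond $b$ and write $z=(z',z_b)$. Let $G^-(z')\le G^+(z')$ be the two values of $G(z',\pm1)$, and split the sum accordingly.

For fixed $K_b$, the function $G^-$ has the assumed form on $S\setminus\{b\}$, and $\min G^-=\min G$. Its contribution is at most $(1+p)^{|S|-1}$.

Wherever $G^+$ is finite, it equals $\bar G(z')+|K_b-h(z')|$, where

$$\bar G=\tfrac12(G^++G^-),\qquad h(z')=\tfrac12\big(F(z',1)-F(z',-1)\big).$$

The function $\bar G$ does not depend on $K_b$, has the assumed form, and obeys $\min\bar G\ge\min G$. Averaging first over $K_b$ bounds the second contribution by $p(1+p)^{|S|-1}$. If $G^+$ is nowhere finite, this contribution is zero. ∎

In the applications, $F(z)$ is the minimal energy of the bonds outside $S$ among configurations with pattern $z$ on $S$.

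Given $D_b\ge k$, one has $|J_b-Y_b|\le2^{-k-1}$. Hence $\Pr(|J_b-h|\le t\mid D_b)\le M(2t+2^{-k})$, and one may take $p=M(2/\lambda+2^{-k})$. Condition on all $D_b$ and let $\lambda\to\infty$. If $D_b\ge k$ throughout $S$, this gives

$$\mathbb E\,[\,n(S)\mid D\,]\le(1+M2^{-k})^{|S|}. \tag{5}$$

In particular, a bond with $D_b\ge k$ is flexible with conditional probability at most $M2^{-k}$.

The next lemma says that ground states cannot avoid the bonds with more digits. It is a counting argument of Vapnik-Chervonenkis type [17]. The additional difficulty is that the ground states depend on which bonds these are.

**Lemma 3.** Let $k'\ge k\ge k_0$, and put

$$P=\{b:D_b\ge k\},\qquad P'=\{b:D_b\ge k'\},\qquad \pi=\Pr(D\ge k'\mid D\ge k).$$

Fix a bond set $\Lambda$ and numbers $0<v\le\pi u/2$. The probability that two ground states differ on at least $u$ bonds of $\Lambda\cap P$, but on fewer than $v$ bonds of $\Lambda\cap P'$, is at most

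$$\exp\!\big((1+2M)2^{-k/2}|\Lambda|-v/16\big)+\exp(-v/8). \tag{6}$$

*Proof.* Condition on $P$ and let $S=\Lambda\cap P$. Define an auxiliary system by replacing $J_b$ with $Y_b$ on $S$. Every energy changes by at most $2^{-k-1}|S|$. Each true ground state therefore lies within $t=2^{-k}|S|$ of the auxiliary ground-state energy.

Let $\mathcal A$ be the set of patterns on $S$ of all configurations this close to the auxiliary minimum. Lemma 2, with $K_b=Y_b$, $\lambda=2^{k/2}$ and $p=2M/\lambda$, gives

$$\mathbb E|\mathcal A|\le e^{\lambda t}(1+2M/\lambda)^{|S|}\le\exp\!\big((1+2M)2^{-k/2}|\Lambda|\big).$$

By Markov's inequality, the first term of (6) bounds the probability that $|\mathcal A|>e^{v/16}$.

Given $P$, the set $\mathcal A$ is independent of $(D_b)_{b\in S}$. The bonds of $S$ belong to $P'$ independently with probability $\pi$. Consider two patterns in $\mathcal A$ differing in at least $u$ places. By the Chernoff bound, fewer than $v$ of these places lie in $P'$ with probability at most $e^{-\pi u/8}\le e^{-v/4}$. Summing over at most $e^{v/8}$ pairs gives the second term. ∎

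### Large components

A large flexible component need not be a single move. The following lemma extracts one move from it. A *walk* is a sequence of bonds in which consecutive ones are equal or adjacent.

**Lemma 4.** Let $r\le L/4$ be a positive integer. Suppose that the flexible component $W$ of a bond $b$ contains a bond at distance at least $r$ from $b$. Then there are a move $\Gamma$ and a walk of $4r$ steps starting at $b$ which visits at least $r/2$ bonds of $\Gamma$. If $\rho_W\le L/4$, one can choose $\Gamma\subset W$.

*Proof.* For each $f\in W$, choose a move containing $f$, and let $\Gamma_f\subset W$ be its component containing $f$. Call two of these sets linked if they intersect or contain adjacent bonds. Take a shortest linked chain $\Gamma^1,\Gamma^2,\dots$ from a set containing $b$ to one containing the distant bond. Nonconsecutive members are disjoint. Stop at the first $j$ for which $\Gamma^1\cup\dots\cup\Gamma^j$ has at least $r$ bonds.

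Suppose first that $|\Gamma^j|\ge r$. Let $T$ consist of the earlier members and a connected piece of $r$ bonds of $\Gamma^j$, chosen so that $T$ is connected and contains $b$. Take for $\Gamma$ the move from which $\Gamma^j$ came. If $\rho_W\le L/4$, take $\Gamma^j$ itself, which is a move by Lemma 1.

Otherwise every member has diameter below $r$ and is a move by Lemma 1. Let $T$ be their union. The members with odd index are pairwise disjoint, and so are those with even index. One of these two families forms a move $\Gamma\subset W$ covering at least half of $T$.

In both cases $|T|<2r$ and $|T\cap\Gamma|\ge r/2$. A depth-first traversal of $T$ gives the walk. ∎

Now Lemma 3 is applied on a sequence of scales. Put

$$a_i=2^{\gamma k_02^i}\qquad(i\ge0),$$

so that $a_{i+1}=a_i^2$ and $a_0$ is large. For $i\ge1$, let $k_i$ be the largest $k$ with $\Pr(D\ge k)\ge1/a_i$. Let $P_i=\{b:D_b\ge k_i\}$ for $i\ge0$. These sets are nested, and $P_0$ contains all bonds. By (2),

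$$2^{-k_i}\le a_i^{-1/\gamma},\qquad \pi_i\equiv\Pr(D\ge k_{i+1}\mid D\ge k_i)\ge a_i^{-2}. \tag{7}$$

Fix an integer $1\le r\le L/4$. Let $I=I(r)$ be the smallest $i\ge0$ with $a_i^{18}>r$. Then $I\le\log_2r$. Define

$$u_i=ra_i^{-4},\qquad \ell_i=\lceil a_i^9\rceil .$$

One has $u_0\le r/2$. For $i<I$ one also has $r^{5/9}\le u_{i+1}\le\pi_iu_i/2$ and $\ell_i\le2r$.

For a walk $w$ of $4r$ steps and $i<I$, let $\Lambda_i(w)$ be the union of the balls of radius $2\ell_i$ around $w(0),w(\ell_i),w(2\ell_i),\dots$. It contains the $\ell_i$-neighborhood of the walk and lies in its $2\ell_i$-neighborhood. Since $\ell_{i+1}\ge2\ell_i$, the regions increase with $i$. All lie within distance $8r$ of $w(0)$.

For a given starting bond, the number of possible regions $\Lambda_i(w)$ is at most

$$(C\ell_i^d)^{4r/\ell_i}\le\exp(Cra_i^{-9}\ln a_i)\le\exp(u_{i+1}/64). \tag{8}$$

Each has at most $Cra_i^{9(d-1)}$ bonds. Since $1/(2\gamma)\ge100d$, (7) gives

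$$(1+2M)2^{-k_i/2}|\Lambda_i(w)|\le Cra_i^{9(d-1)-100d}\le u_{i+1}/32. \tag{9}$$

For bonds $b_1,\dots,b_s$ and $i<I$, let $B_i(b_1,\dots,b_s)$ be the following event. There are walks $w_j$ of $4r$ steps starting at $b_j$ such that, with $\Lambda=\bigcup_j\Lambda_i(w_j)$, two ground states differ on at least $su_i$ bonds of $\Lambda\cap P_i$ but on fewer than $su_{i+1}$ bonds of $\Lambda\cap P_{i+1}$.

Apply Lemma 3 to each possible $\Lambda$ and use (8) and (9). Since $r\ge a_0^{18}$ whenever $I\ge1$, one obtains

$$\Pr B_i(b_1,\dots,b_s)\le2\exp(-su_{i+1}/64)\le\exp(-s\sqrt r). \tag{10}$$

**Proof of (a).** Suppose that the flexible component of $b$ reaches distance $r$ from $b$. Take $\Gamma$ and $w$ from Lemma 4. If $I\ge1$, then $|\Gamma\cap\Lambda_0(w)\cap P_0|\ge u_0$. Unless $B_i(b)$ occurs,

$$|\Gamma\cap\Lambda_i(w)\cap P_i|\ge u_i\quad\Longrightarrow\quad|\Gamma\cap\Lambda_i(w)\cap P_{i+1}|\ge u_{i+1}. \tag{11}$$

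The regions increase with $i$, so these implications can be chained. Either some $B_i(b)$ with $i<I$ occurs, or a flexible bond of $P_I$ lies within distance $8r$ of $b$. For $I=0$ this bond is $b$ itself. By (5), (7) and (10), the probability is at most

$$Ie^{-\sqrt r}+Cr^d2^{-k_I}\le Ie^{-\sqrt r}+Cr^{d-1/(18\gamma)}\le Cr^{-\alpha}. \tag{12}$$

A component of diameter $\rho$ reaches distance at least $\rho/2$ from each of its bonds. This proves (a). ∎

### The weight of small overlaps

**Proof of (b).** By (a), all $\rho_W$ are smaller than $R=L^{1/4}$, except with probability $CL^{d-\alpha/4}\le CL^{-\alpha/8}$. Consider only such realizations. By Lemma 1, any two ground states agree outside $\bigcup_WQ_W$ up to a global sign. It therefore suffices to show

$$\sum_W|Q_W|\le\varepsilon N/2. \tag{13}$$

Sort the components into classes $r=1,2,4,\dots$ with $r\le R$. Class 1 has $\rho_W<4$, and class $r\ge2$ has $2r\le\rho_W<4r$. In class $r$ one has $|Q_W|\le(8r)^d$. Put $t=N^{1/4}$.

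Let $m$ components of class $r$ contain a bond of $P_I$, where $I=I(r)$. For $I=0$ these are all components of the class. Their moves can be chosen independently, so $n(P_I)\ge2^m$. By (5) and Markov's inequality, except with probability $e^{-t}$,

$$m\le2\big(dMNa_I^{-1/\gamma}+t\big). \tag{14}$$

For each remaining component of the class, choose a starting bond, and take a move $\Gamma\subset W$ and a walk from Lemma 4. Since $\Gamma$ misses $P_I$, implication (11) fails for it at some $i<I$.

Suppose that $Cr^ds$ components fail at the same $i$. Then $s$ of them have starting bonds at mutual distances larger than $16r$. Each of these components, together with its region, lies within distance $8r$ of its starting bond. The union of their moves is a move, and the counts in (11) add. Hence $B_i(b_1,\dots,b_s)$ occurs for their starting bonds.

Choose $s=\lceil e^2dNe^{-\sqrt r}+t\rceil$. By (10), the probability of this is at most

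$$\binom{dN}{s}e^{-s\sqrt r}\le\Big(\frac{e\,dN\,e^{-\sqrt r}}{s}\Big)^s\le e^{-t}.$$

There are $O(\ln^2L)$ pairs $(r,i)$, so the exceptional probabilities are negligible. Outside the exceptional events,

$$\frac1N\sum_W|Q_W|\le C\sum_r r^d\,a_{I(r)}^{-1/\gamma}+C\sum_{r\ge a_0^{18}}r^{2d}e^{-\sqrt r}\log_2r+\frac{C\,tR^{2d}\ln L}{N},$$

where $r$ runs over powers of two. Since $a_{I(r)}^{18}\ge\max(a_0^{18},r)$, the first sum is at most $Ca_0^{-18\alpha}$. The second sum also tends to zero as $k_0\to\infty$. The last term is $O(N^{-1/4}\ln L)$. This gives (13) for large $k_0$ and $L$. ∎

### The width and position of the peak

**Proof of (c).** By (a), some $\rho_W$ is at least $L/4$ with probability at most $CNL^{-\alpha}\le C/N$. Otherwise, by Lemma 1, two independent uniform ground states are described by independent pairs $(A_W,A'_W)$. Their overlap satisfies $|q|=|\tilde q|$, where

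$$\tilde q=\frac1N\sum_x\prod_W(-1)^{\mathbf 1(x\in A_W\triangle A_W')}.$$

Changing one pair changes $\tilde q$ by at most $2|Q_W|/N$. The Efron-Stein inequality gives

$$\langle q^2\rangle-q_J^2\le\frac2{N^2}\sum_W|Q_W|^2 .$$

Bound the sum over components by the corresponding sum over flexible bonds. By (a) and $\alpha>2d$, its average over these realizations is at most $CN$. ∎

**Proof of (d).** A local pattern is used to force degeneracy, as in Refs. [9,10]. The distribution has atoms at $\pm g$ for some $g>0$.

Consider a cube $U$ made of $n^d$ subcubes of side 3, with $n=2d\,3^{d-1}+1$. Call $U$ *special* if all bonds touching it equal $g$, except that $d$ of the $2d$ bonds at the center of each subcube equal $-g$. A center whose neighbors are all parallel has zero local field, so its spin is free.

Compare the energy of the bonds inside a special $U$ with that of the uniform configuration. Suppose that $j\le d$ neighbors of a center carry the minority sign. The bonds at this center then gain at most $2gj$.

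At least $j(2d-j-1)\ge2j$ pairs of its neighbors have different signs and do not lie opposite each other. These pairs are joined by bond-disjoint ferromagnetic paths of length two within the subcube. Each path has a broken bond, at a total cost of at least $4gj$. Thus every center with $j\ge1$ costs at least $2g$.

In a ground state the total cost is at most $2g|\partial U|$, since otherwise making $U$ uniform would lower the energy. Because $|\partial U|=2d(3n)^{d-1}<n^d$, some center is free.

Place a number of order $N$ of well-separated cubes in the lattice. They are special independently, with a fixed positive probability. Except with exponentially small probability, every ground state therefore has at least $c'N$ nonadjacent free spins, for some $c'>0$. There are then at least $2^{c'N}$ ground states.

Let $\phi_x$ be the fraction of ground states in which $x$ is free. Flipping $x$ pairs these states, so $|\langle\sigma_x\sigma_y\rangle|\le1-\phi_x$ for $y\ne x$. Consequently,

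$$\langle q^2\rangle=\frac1{N^2}\sum_{x,y}\langle\sigma_x\sigma_y\rangle^2\le\frac1N+1-c'. \qquad ∎$$

**Proof of (e).** By (a), all $\rho_W$ are smaller than $L^{2d/\alpha}$ except with probability $C/N$. Insert this into step 3 of the algorithm. ∎

Heavier tails of $D$ give stronger bounds. If in addition $\Pr(D\ge k)\ge k^{-\nu}$ for $k\ge k_0$ and some $\nu>0$, then $k_I\ge r^{1/(18\nu)}-1$ for $I\ge1$. The left side of (12) then decays as a stretched exponential. With high probability all components have polylogarithmic diameter, and the work besides the solver calls is quasi-polynomial.

## V. Conclusion

For the discrete distributions considered here, the picture inferred numerically in Ref. [2] holds realization by realization, in every dimension $d\ge3$. The ground states are exponentially numerous and have long-range order. The weight of small overlaps vanishes, and $P_J(|q|)$ concentrates at one value $q_J$, which lies in $[1-\varepsilon,\,1-c/2]$ with probability tending to one. No assumption on the number of valleys is needed, and equal weights are achieved exactly, without estimating cluster sizes.

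Two limitations remain. First, the proof does not show that $q_J$ has a limit independent of the realization. For the total variance it gives only $\limsup_{L\to\infty}\sigma^2(|q|)\le\varepsilon^2/4$.

Second, the exactly two-valued model is not settled. The distributions treated here approach $\pm J$ as closely as desired, but they have infinitely many atoms and no common energy unit. The distinction between discrete and quantized couplings is known from numerical work to matter [18], and the proof depends on it. For $J=\pm1$, simulations show zero-energy domains of the size of the system [7], so part (a) should not be expected there. A proof for that case would presumably have to control the entropy differences proposed in Ref. [5].
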